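# A short proof that smoothly slice knots can have smoothly non-approximable slice discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Powell showed that infinitely many smoothly slice knots have a topological slice disc that cannot be approximated by smooth slice discs, even after an isotopy. Their proof rests on theorems of Cha–Kim and Cha about the $d$-invariants of infinitely many cyclic branched covers. We give a proof that uses only double branched covers. The one Floer-theoretic calculation is a table of the nine $d$-invariants of a $9/2$-surgery.

## 1. Introduction

A *slice disc* for a knot $K\subset S^3$ is a locally flat, properly embedded disc $D\subset B^4$ with boundary $K$. A *tubular neighbourhood* of $D$ is an open set $N\subset B^4$ with $(N,D)\cong(D^2\times\mathbb R^2,\,D^2\times 0)$. One always exists [FQ, §9.3]. By compactness, it contains the $\varepsilon$-neighbourhood $\nu_\varepsilon(D)$ for all small $\varepsilon$.

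**Theorem.** *There are infinitely many smoothly slice knots $K_n$, each having a slice disc $\mathcal D_n$ with the following property. If a slice disc $D$ is topologically isotopic rel boundary to $\mathcal D_n$, then no tubular neighbourhood of $D$ contains a smooth slice disc for $K_n$.*

*In particular, $\mathcal D_n$ is smoothly non-approximable: for every such $D$ there is an $\varepsilon>0$ for which $\nu_\varepsilon(D)$ contains no smooth slice disc for $K_n$.*

### Previous work

The theorem is due to Kim and Powell [KP], and answers a refined form of a question of M. Winter. They also record an argument of Gompf for the weaker statement in which no isotopy is allowed.

Their proof, the only one I know of, has three steps.

1. The Blanchfield form identifies the submodule of the rational Alexander module that a smooth approximation would kill.
2. Results of Cha–Kim [CK] and Cha [Ch] turn this into integral information about the $r$-fold branched cover, for some large prime $r$.
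3. Since $r$ is not controlled, the contradiction needs non-vanishing theorems from [CK, Ch] for the $d$-invariants of infinitely many covers of each knot.

Steps 2 and 3 carry most of the difficulty.

### What is new

The proof and the examples below are new. Two observations replace the three steps.

* A slice disc inside a tubular neighbourhood of $D$ kills exactly the same *integral* homology classes in the double branched cover as $D$ does (Lemma 1). So one cover suffices, and no Alexander module is needed.
* A knot $P\#{-P}$ is always smoothly slice. We may therefore choose $P$ to be any convenient topologically slice knot. We choose one whose double branched cover is a surgery on a knot, so that its $d$-invariants come directly from the surgery formula (Lemma 2).

The plan of obstructing a kernel by $d$-invariants is Kim and Powell's. The idea of using a topologically slice knot whose $d$-invariants are non-constant on a metaboliser, and of isolating that summand by additivity, comes from Hedden, Livingston and Ruberman [HLR]. Ruberman [Ru] used knots of the form $P\#{-P}$ for a related problem. No result of [KP, CK, Ch, HLR, Ru] is used here.

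### The order of the quantifiers

The definition of non-approximability is printed in [KP] with $\varepsilon$ chosen before $D$. For metric neighbourhoods this cannot be meant literally, because no slice disc of a smoothly slice knot would satisfy it. Indeed, given $\varepsilon$, take a finite set $Z\subset\operatorname{int}B^4$ with $\nu_\varepsilon(Z)=B^4$. An ambient isotopy rel boundary moves any slice disc to a disc $D$ passing through $Z$. Then $\nu_\varepsilon(D)=B^4$, which contains a smooth slice disc.

The proof in [KP] takes $\varepsilon$ small enough that $\nu_\varepsilon(D)$ lies in a tubular neighbourhood of $D$, and what it establishes is the theorem stated above. That theorem also gives the printed order of quantifiers if $\nu_\varepsilon(D)$ is read as a tube of radius $\varepsilon$ in a normal bundle of $D$, or as the image of $\nu_\varepsilon(\mathcal D_n)$ under the ambient isotopy.

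## 2. Standard facts

Homology has integer coefficients. We write $U$ for the unknot, $K^r$ for the reverse of $K$, and $-K$ for its reversed mirror image.

**(A) Branched covers.** Let $D$ be a slice disc for $K$. Then $H_1(B^4\setminus D)\cong\mathbb Z$ is generated by a meridian of $K$. Let $\Sigma(K)$ and $\Sigma(D)$ be the double covers of $S^3$ and $B^4$ branched along $K$ and $D$, and put
$$M(D)=\ker\big(H_1(\Sigma(K))\to H_1(\Sigma(D))\big).$$
The manifold $\Sigma(D)$ is a rational homology ball, smooth if $D$ is smooth, and $|M(D)|^2=|H_1(\Sigma(K))|$. See [CG, Lemmas 2 and 3], whose proofs are homological and apply to locally flat discs.

**(B) $d$-invariants** [OS1]. A rational homology 3-sphere $Y$ with a spin$^c$ structure $\mathfrak s$ has an invariant $d(Y,\mathfrak s)\in\mathbb Q$. It is additive under connected sum. It vanishes if $\mathfrak s$ extends over a smooth rational homology ball bounded by $Y$.

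**(C) The surgery formula** [NW, Proposition 1.6 and the remark after its proof]. Each knot $L$ has integer invariants $V_0\ge V_1\ge\dots\ge0$ with the following property. For coprime $p>q>0$, with the spin$^c$ structures labelled by $0\le i<p$,
$$d(S^3_{p/q}(L),i)=d(S^3_{p/q}(U),i)-2V_{k(i)},\qquad k(i)=\min\Big\{\Big\lfloor\frac iq\Big\rfloor,\Big\lfloor\frac{p+q-1-i}{q}\Big\rfloor\Big\}.$$
The lens space term is given by [OS1, Proposition 4.8]:
$$d(S^3_{p/q}(U),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(S^3_{q/p'}(U),i').$$
Here $p'$ and $i'$ are the residues of $p$ and $i$ modulo $q$, and the last term is $0$ when $q=1$.

The least $k$ with $V_k=0$ satisfies $\tau(L)\le k\le g(L)$ [HW, §2]. Here $g$ is the genus and $\tau$ is the Ozsváth–Szabó invariant, which is additive and unchanged by reversal [OS2].

**(D) Whitehead doubles.** The positively clasped, $t$-twisted double $\operatorname{Wh}_t(J)$ of a knot $J$ is the boundary of a plumbing of two annuli. One has core $J$ and framing $t$. The other has unknotted core and framing $-1$.

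By [AK], the double branched cover is surgery on $J\#J^r$ with framing $2t$ and on a meridian of it with framing $-2$. A slam dunk gives the well-known formula (see also [Ta, §3])
$$\Sigma(\operatorname{Wh}_t(J))=S^3_{(4t+1)/2}(J\#J^r).$$

The untwisted double $\operatorname{Wh}_0(T_{2,3})$ of the right-handed trefoil has genus one and $\tau=1$ [He]. Its Alexander polynomial is $1$, so it is topologically slice by Freedman's theorem [FQ, §11.7].

## 3. The proof

**Lemma 1.** *Let $D$ and $D'$ be slice discs for $K$. If $D'$ lies in a tubular neighbourhood of $D$, or is isotopic to $D$ rel boundary, then $M(D')=M(D)$.*

*Proof.* Suppose that $D'$ lies in a tubular neighbourhood $D^2\times\mathbb R^2$ of $D$. Rescale the second factor so that the compact set $D'$ lies in $D^2\times\mathring D^2$. Remove an open 4-cell from $B^4$ to form
$$A=B^4\setminus(\mathring D^2\times\mathring D^2).$$
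Then $S^3\subset A$ and $A\cap D=A\cap D'=K$.

Pushing outwards in the second factor deformation retracts both $A\setminus K$ and $B^4\setminus D$ onto $B^4\setminus(D^2\times\mathring D^2)$. So $H_1(A\setminus K)$ is generated by a meridian of $K$. The covers $\Sigma(D)$ and $\Sigma(D')$ both have nontrivial monodromy around this meridian. Hence they restrict to the same branched cover $\widetilde A$ of $A$.

The preimage of $D^2\times D^2$ in $\Sigma(D)$ is again a 4-ball, with covering map $(z,w)\mapsto(z,w^2)$. Thus $\Sigma(D)$ is obtained from $\widetilde A$ by attaching a 4-cell, which does not change $H_1$. Since $\widetilde A\subset\Sigma(D')$, we get
$$M(D)=\ker\big(H_1(\Sigma(K))\to H_1(\widetilde A)\big)\subseteq M(D').$$
The two groups have the same finite order by (A), so they are equal.

Now let $D_t$ be an isotopy of slice discs for $K$. For $t$ near $t_0$, the disc $D_t$ lies in a tubular neighbourhood of $D_{t_0}$. So $M(D_t)$ is locally constant in $t$, and hence constant. ∎

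From now on, let
$$J=\operatorname{Wh}_0(T_{2,3}),\qquad P=\operatorname{Wh}_2(J).$$
Thus $P$ is the stevedore knot with $J$ tied into one band.

**Lemma 2.** *The knot $P$ is topologically slice, $|H_1(\Sigma(P))|=9$, and no three spin$^c$ structures on $\Sigma(P)$ have the same $d$-invariant.*

*Proof.* Let $F$ be the genus one Seifert surface for $P$ described in (D). With the two cores suitably oriented, its Seifert matrix is $\left(\begin{smallmatrix}2&-1\\0&-1\end{smallmatrix}\right)$. Resolving the intersection point of the cores gives a non-separating curve on $F$ with knot type $J\#U=J$ and framing $2-1-1=0$. Cut $F$ along this curve, cap off with two parallel copies of a slice disc for $J$, and push the interior into $B^4$. The result is a slice disc for $P$.

By (D), $\Sigma(P)=S^3_{9/2}(L)$ with $L=J\#J^r$, so $|H_1(\Sigma(P))|=9$. Since $\tau(L)=g(L)=2$, fact (C) gives $V_1>0=V_2$. It also gives $d(S^3_2(U),i')=(-1)^{i'}/4$, and so
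$$d(\Sigma(P),i)=\frac{(i-5)^2}{18}-\frac{1+(-1)^i}{4}-2V_{k(i)},\qquad k(i)=\min\Big\{\Big\lfloor\frac i2\Big\rfloor,\Big\lfloor\frac{10-i}2\Big\rfloor\Big\}.$$
The nine values are as follows.

| $i$ | $0,\ 1$ | $2,\ 8$ | $3,\ 7$ | $4,\ 6$ | $5$ |
|---|---|---|---|---|---|
| $d(\Sigma(P),i)$ | $\frac89-2V_0$ | $-2V_1$ | $\frac29-2V_1$ | $-\frac49$ | $0$ |

The only two entries that agree modulo $\mathbb Z$ are $-2V_1$ and $0$, and these differ because $V_1>0$. So each value is taken at most twice. ∎

**Proof of the Theorem.** For $n\ge1$, let $K_n$ be the connected sum of $n$ copies of the ribbon knot $P\#{-P}$. These knots are smoothly slice. They are distinct because $|H_1(\Sigma(K_n))|=81^n$.

Write $K_n=P\#Q$. The knot $Q$ is a sum of copies of $\pm P$, so it is topologically slice. Choose any slice discs $D_P$ for $P$ and $D_Q$ for $Q$, and let
$$\mathcal D_n=D_P\,\natural\,D_Q$$
be their boundary connected sum. Then $\Sigma(\mathcal D_n)=\Sigma(D_P)\,\natural\,\Sigma(D_Q)$, so $M(\mathcal D_n)=M(D_P)\oplus M(D_Q)$. By (A), the group $M(D_P)$ has three elements.

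Suppose that a smooth slice disc $\Delta$ for $K_n$ lies in a tubular neighbourhood of a slice disc $D$ isotopic rel boundary to $\mathcal D_n$. By Lemma 1,
$$M(\Delta)=M(D)=M(D_P)\oplus M(D_Q).$$
The smooth rational homology ball $W=\Sigma(\Delta)$ has boundary $\Sigma(P)\#\Sigma(Q)$. Choose a spin$^c$ structure on $W$, and write its restriction to the boundary as $\mathfrak s\#\mathfrak t$.

Let $x\in M(D_P)$, with Poincaré dual $\hat x\in H^2(\Sigma(P))$. The class $(x,0)$ dies in $H_1(W)$, so it is the boundary of a class in $H_2(W,\partial W)\cong H^2(W)$. Twisting the chosen spin$^c$ structure by that class shows that $(\mathfrak s+\hat x)\#\mathfrak t$ also extends over $W$. By (B),
$$d(\Sigma(P),\mathfrak s+\hat x)=-d(\Sigma(Q),\mathfrak t)\qquad\text{for all }x\in M(D_P).$$
So three distinct spin$^c$ structures on $\Sigma(P)$ have the same $d$-invariant. This contradicts Lemma 2. ∎

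## References

[AK] S. Akbulut and R. Kirby, *Branched covers of surfaces in 4-manifolds*, Math. Ann. 252 (1979/80), 111–131.

[CG] A. Casson and C. Gordon, *Cobordism of classical knots*, in À la recherche de la topologie perdue, Progr. Math. 62, Birkhäuser, 1986, 181–199.

[Ch] J. C. Cha, *Primary decomposition in the smooth concordance group of topologically slice knots*, Forum Math. Sigma 9 (2021).

[CK] J. C. Cha and M. H. Kim, *The bipolar filtration of topologically slice knots*, Adv. Math. 388 (2021).

[FQ] M. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[He] M. Hedden, *Knot Floer homology of Whitehead doubles*, Geom. Topol. 11 (2007), 2277–2338.

[HLR] M. Hedden, C. Livingston and D. Ruberman, *Topologically slice knots with nontrivial Alexander polynomial*, Adv. Math. 231 (2012), 913–939.

[HW] J. Hom and Z. Wu, *Four-ball genus bounds and a refinement of the Ozsváth–Szabó tau invariant*, J. Symplectic Geom. 14 (2016), 305–323.

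[KP] M. H. Kim and M. Powell, *Smoothly slice knots with smoothly non-approximable topological slice discs*, arXiv:2506.03705.

[NW] Y. Ni and Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015), 1–17.

[OS1] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003), 179–261.

[OS2] P. Ozsváth and Z. Szabó, *Knot Floer homology and the four-ball genus*, Geom. Topol. 7 (2003), 615–639.

[Ru] D. Ruberman, *On smoothly superslice knots*, New York J. Math. 22 (2016), 711–714.

[Ta] M. Tange, *Heegaard Floer homology of Matsumoto's manifolds*, arXiv:1504.08202.
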